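# Maximal ideals of operators on C(K) for products of ordinal intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kania and Laustsen proved that $\mathscr B(C[0,\omega_1])$ has a unique maximal ideal. We prove uniqueness for $\mathscr B(C(K))$ when $K$ belongs to a large class of finite products of ordinal intervals $[0,\alpha_i]$. The class includes all products in which the $\alpha_i$ are cardinals, and all products in which they are below $\omega_1^\omega$. For $K=[0,\omega_1]^n$ the simple quotient is the algebra of $n!\times n!$ matrices. The bound $\omega_1^\omega$ is sharp: for $K=[0,\omega_1]^n\times[0,\omega_1^\omega]$ there are at least $n+1$ maximal ideals.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Ideals are two-sided, and powers of ordinals are ordinal powers. For a nonzero Banach space $X$, put
$$\mathscr M_X=\{T\in\mathscr B(X): I_X\text{ does not factor through }T\}.$$
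The space $X$ has the *uniform primary factorisation property* (UPFP) if there is a constant $C$ such that, for every $T\in\mathscr B(X)$, we have $ATB=I$ or $A(I-T)B=I$ for some $A,B$ with $\|A\|\|B\|\le C$. In that case $\mathscr M_X$ is the unique maximal ideal of $\mathscr B(X)$ ([DJ], [AK, §2.2]).

### Previously known results

Kania and Laustsen [KL] proved that, for $X=C[0,\omega_1]$, the set $\mathscr M_X$ is the Loy–Willis ideal, which has codimension one. Hence it is the unique maximal ideal. They noted that the proof extends to uncountable regular cardinals. The ideal was studied further in [KKL].

The case of a single ordinal is now understood. The primariness argument of Alspach and Benyamini [AB] (see also [Bi] for countable ordinals) gives the UPFP for $C[0,\alpha]$ with $\alpha$ infinite. The exceptions are the spaces isomorphic to $C[0,\kappa]^k$, with $\kappa$ uncountable regular and $2\le k<\omega$. This factorisation form of their theorem is recorded in [AK, §2.3] and [A]. The exceptions give matrix algebras over $\mathscr B(C[0,\kappa])$, so $\mathscr B(C[0,\alpha])$ always has a unique maximal ideal. The papers [AK] and [A] also transfer the UPFP to various direct sums.

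For products, Candido [C] obtained an isomorphic classification of the spaces $C([0,\alpha]^n)$, for fixed $n$, using Semadeni-type derivatives. I know of no earlier determination of the maximal ideals for a product of two uncountable intervals, even for $[0,\omega_1]^2$.

### New results

**Theorem A.** *Let $\kappa$ be an uncountable regular cardinal, let $n\ge1$, and let $Y\neq0$ be any Banach space of density less than $\kappa$. There is a bounded surjective unital homomorphism*
$$\sigma:\mathscr B(C([0,\kappa]^n,Y))\to\mathscr B(Y^{n!})=M_{n!}(\mathscr B(Y))$$
*such that the identity factors through $T$ if and only if the identity of $Y^{n!}$ factors through $\sigma(T)$. The maximal ideals of the domain are exactly the ideals $\sigma^{-1}(M_{n!}(\mathscr N))$, where $\mathscr N$ is a maximal ideal of $\mathscr B(Y)$.*

The main theorem of [KL] is the case $\kappa=\omega_1$, $n=1$, $Y=\mathbb K$.

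Let $k$ be a positive integer. Say that an ordinal $\beta$ has *finite type $k$* if either $\beta=k-1$, or $\kappa\cdot k\le\beta<\kappa\cdot(k+1)$ for some uncountable regular cardinal $\kappa$.

**Theorem B.** *Let $K=[0,\alpha]\times[0,\beta_1]\times\dots\times[0,\beta_m]$, where $\alpha$ is any ordinal and the $\beta_i$ are uncountable ordinals with*
$$|\alpha|<|\beta_i|\qquad\text{and}\qquad\beta_i<|\beta_i|^\omega .$$
*Then $\mathscr B(C(K))$ has a unique maximal ideal $\mathscr M$. Moreover:*

1. *Suppose that $\alpha,\beta_1,\dots,\beta_m$ have finite types $k_0,\dots,k_m$. Let $n_\kappa$ be the number of indices $i$ with $|\beta_i|=\kappa$. Then*
$$\mathscr B(C(K))/\mathscr M\cong M_N(\mathbb K),\qquad N=k_0k_1\cdots k_m\prod_\kappa n_\kappa!.$$
*The identity factors through $T$ if and only if the image of $T$ in $M_N(\mathbb K)$ is invertible.*
2. *In all other cases $C(K)$ has the UPFP, and $\mathscr M=\mathscr M_{C(K)}$ has infinite codimension.*

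A finite product of countable compact ordinal intervals is homeomorphic to one such interval, by the Mazurkiewicz–Sierpiński theorem. So Theorem B covers $\prod_i[0,\alpha_i]$ whenever all $\alpha_i$ are cardinals, and whenever all $\alpha_i<\omega_1^\omega$.

**Theorem C.** *For every $n\ge1$, the algebra $\mathscr B(C([0,\omega_1]^n\times[0,\omega_1^\omega]))$ has at least $n+1$ maximal ideals.*

Thus neither strict inequality in Theorem B can be weakened to $\le$, and $\omega_1^\omega$ is exactly the ordinal at which uniqueness first fails for products. We do not determine the exact number of maximal ideals in Theorem C, and some products, such as $[0,\omega_1^\omega]^2$, are not covered. All results are in ZFC.

## 2. Preliminaries

We write $X\cong Y$ for isomorphism, $X\hookrightarrow Y$ for isomorphic embedding, and $X\prec Y$ if $I_X$ factors through $I_Y$. The UPFP passes from $Y$ to $X$ whenever $X\prec Y\prec X$.

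Tensor products are completed injective tensor products. Thus $C_0(L)\otimes Y=C_0(L,Y)$, and tensor products distribute over $c_0$-sums. If $L$ is scattered and locally compact, then $C_0(L,Y)^*=\ell_1(L,Y^*)$.

A *club* is a closed unbounded subset of an uncountable regular cardinal $\kappa$. Intersections of fewer than $\kappa$ clubs, and diagonal intersections of $\kappa$ clubs, are clubs.

We use two known results about single ordinals.

**(F1)** ([BP], [GO], [Ki].) *Let $\alpha$ be infinite and $\lambda=|\alpha|$. If $\lambda=\omega$, or $\lambda$ is singular, or $\alpha\ge\lambda^2$, then $C[0,\beta]\cong C[0,\alpha]$ whenever $\alpha\le\beta<\alpha^\omega$. If $\lambda$ is uncountable regular and $\alpha=\lambda\alpha'+\gamma$ with $\alpha'\le\lambda$ and $\gamma<\lambda$, then $C[0,\alpha]\cong C[0,\lambda\cdot|\alpha'|]$.*

**(F2)** ([AB]; see [AK, §2.3] and [A].) *If $\alpha$ is infinite and either $\alpha$ is countable or $\alpha\ge|\alpha|^\omega$, then $C[0,\alpha]$ has the UPFP.*

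Fact (F2) is used only to start the induction in Theorem B.

If $F\subseteq[0,\beta]$ is closed and contains $\beta$, then $x\mapsto\min(F\cap[x,\beta])$ is a continuous retraction onto $F$. Therefore
$$C[0,\beta]\cong C(F)\oplus\Big(\bigoplus_J C_0(J)\Big)_{c_0},\tag{2.1}$$
where $J$ runs over the maximal intervals of the complement of $F$. It follows that, for infinite $\alpha$ and cardinals $1\le\mu\le|\alpha|$,
$$C[0,\alpha\cdot\mu]\cong c_0(\mu)\otimes C[0,\alpha].\tag{2.2}$$
This is clear for finite $\mu$. For infinite $\mu$, take $F=\{\alpha\xi:\xi\le\mu\}$, and recall that $C[0,\alpha]$ is isomorphic to its hyperplanes. The extra summand $C[0,\mu]$ is complemented in $C[0,\alpha]$, so the infinite $c_0$-sum absorbs it.

## 3. Proof of Theorem A

Fix an uncountable regular cardinal $\kappa$. Put
$$\Sigma_n=\{x:0<x_1<\dots<x_n<\kappa\},\qquad X_n(\kappa,Y)=C_0(\Sigma_n,Y).$$
We write $X_n(\kappa)$ when $Y=\mathbb K$, and set $X_0(\kappa,Y)=Y$. Since $\Sigma_n$ is open in $[0,\kappa]^n$, we regard these functions as continuous functions on the cube that vanish off $\Sigma_n$.

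**Lemma 3.1.** *For every Banach space $Y$ we have $C([0,\kappa]^n,Y)\cong X_n(\kappa,Y)^{n!}$.*

*Proof.* By tensoring, it suffices to treat $Y=\mathbb K$. Write $X_k=X_k(\kappa)$ and $\Delta_k=\{0\le x_1\le\dots\le x_k\le\kappa\}$.

We first project $C(\Delta_k)$ onto $X_k$, using the usual simplicial normalisation. Let $r_i:\Delta_k\to\Delta_k$ replace $x_i$ by $x_{i+1}$, where $x_{k+1}=\kappa$. The function $f-f\circ r_i$ vanishes on the face $x_i=x_{i+1}$. It also vanishes on each face $x_j=x_{j+1}$, $j>i$, on which $f$ vanishes. Apply these operations for $i=k,\dots,1$, and then multiply by the indicator of $\{x_1>0\}$. Each step fixes $X_k$. The result is a projection onto $X_k$ of norm at most $2^k$.

Let $F_k\subseteq[0,\kappa]^n$ be the closed set of points having at most $k$ distinct coordinate values in $(0,\kappa)$. Consider the embeddings $e:\Delta_k\to[0,\kappa]^n$ in which every coordinate of $e(x)$ is a prescribed one of $0,x_1,\dots,x_k,\kappa$, and every $x_j$ occurs. Let $m_k$ be their number, so that $m_n=n!$.

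The sets $e(\Sigma_k)$ partition $F_k\setminus F_{k-1}$, and $e^{-1}(F_{k-1})=\Delta_k\setminus\Sigma_k$. So the surjective restriction map $C(F_k)\to C(F_{k-1})$ has kernel $X_k^{m_k}$. Applying the projection above to each $f\circ e$ shows that this kernel is complemented. Hence
$$C([0,\kappa]^n)\cong\bigoplus_{k=0}^nX_k^{m_k}.$$

Finally, the clopen subset $\{x_1\le\omega<x_2\}$ of $\Sigma_k$ is homeomorphic to $[1,\omega]\times\Sigma_{k-1}$; for $k=1$ use $[1,\omega]$. Thus $X_k\cong X_k\oplus X_{k-1}$, and $X_n$ absorbs all the lower summands. ∎

We shall also use the following consequence of the proof: $X_n(\kappa,Y)\prec C([0,\kappa]^n,Y)$ with constant at most $2^n$.

### A club lemma

Consider a scalar function $G(z_1,\dots,z_p)$ of *blocks* of variables $z_j\in[0,\kappa)^{k_j}$. We say that the block $z_j$ has one of the following types if the stated property holds for all fixed values of the other blocks.

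* Type (C): $G$ is continuous in $z_j$.
* Type (V): $k_j=1$, and $G$ has finite variation in $z_j$.
* Type (N): $k_j=1$, and $G$ belongs to $c_0(\kappa)$ as a function of $z_j$.

Given a club $D$, call $z_j$ *$D$-separated* if some $d\in D$ is greater than all entries of $z_1,\dots,z_{j-1}$ and at most every entry of $z_j$.

**Lemma 3.2.** *Suppose that every block has one of these types. There are functions $G_j(z_1,\dots,z_j)$ for $0\le j\le p$, with $G_p=G$, and a club $D$ such that*
$$G_j(z_1,\dots,z_j)=G_{j-1}(z_1,\dots,z_{j-1})$$
*whenever $z_j$ is $D$-separated. If some block has type (N), then $G_0=0$.*

*Proof.* A function with any of the three properties is constant on some tail $[\theta,\kappa)^k$. For (N) this is clear, and the constant is $0$. In the other cases, suppose it fails. Since $\operatorname{cf}\kappa>\omega$, there is $\varepsilon>0$ such that every tail contains two points whose values differ by more than $\varepsilon$. Choose a sequence of such pairs, with all entries of each pair above all entries of the previous pairs. This contradicts (V). It also contradicts (C), because both sequences of points converge to the same diagonal point of $[0,\kappa)^k$.

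Define $G_{j-1}$ to be the eventual value of $G_j$ in $z_j$. By regularity, on any set of fewer than $\kappa$ arguments, $G_{j-1}$ agrees with $G_j(\cdot,z_j)$ for a single $z_j$. Continuity can be tested on the sets $[0,\theta]^k$, and the other two properties can be tested on countable sets. So the remaining blocks keep their types, and the recursion continues. If $z_j$ has type (N), then $G_{j-1}=0$, and so $G_0=0$.

For each $j$, choose a threshold $\theta_j(z_1,\dots,z_{j-1})$ from which $G_j$ is constant in $z_j$. Take a club $D$ such that, for $d\in D$, all thresholds with arguments below $d$ are at most $d$. ∎

### The symbol of an operator

For the rest of this section, let $\operatorname{dens}Y<\kappa$ and $X=X_n(\kappa,Y)$. A *box* is a set
$$Q=\prod_{i=1}^n(a_i,b_i],\qquad a_1<b_1\le a_2<b_2\le\dots\le a_n<b_n<\kappa .$$
Boxes are compact open subsets of $\Sigma_n$. By the Stone–Weierstrass theorem, the vectors $1_Q\otimes y$ span a dense subspace of $X$.

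Let $u\in\Sigma_n$ have no coordinate equal to an endpoint of $Q$. List the distinct endpoints of $Q$ and the coordinates of $u$ in increasing order. Divide the list into blocks: each endpoint is one block, and each maximal run of coordinates of $u$ is one block. The *pattern* of $(Q,u)$ records this arrangement and which equalities $b_i=a_{i+1}$ hold. There are finitely many patterns.

Call $(Q,u)$ *$D$-generic* if every block is $D$-separated, except possibly the first block when it consists of coordinates of $u$. This holds in particular if the whole list lies in $D$.

**Proposition 3.3.** *For each $T\in\mathscr B(X)$ there is a unique $\sigma(T)\in\mathscr B(Y)$ such that, for some club $D$,*
$$T(1_Q\otimes y)(u)=1_Q(u)\,\sigma(T)y\tag{3.1}$$
*for all $y\in Y$ and all $D$-generic pairs $(Q,u)$. The map $\sigma$ is a contractive homomorphism, and $\sigma(I\otimes S)=S$.*

*Proof.* Fix a pattern, $y\in Y$ and $y^*\in Y^*$. Regard
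$$G=y^*\big(T(1_Q\otimes y)(u)\big)$$
as a function of the blocks. Here $u$ may be any point of $[0,\kappa)^n$, and we set $G=0$ if the endpoint variables are not strictly increasing.

The blocks of coordinates of $u$ have type (C). The endpoint blocks have type (V). Indeed, for fixed $u$ we have $G=\sum_v\mu(v)1_Q(v)$ with $\mu\in\ell_1(\Sigma_n)$. For each $v$, the values of a given endpoint for which $Q$ is a box containing $v$ form an interval. So the variation is at most $2\|\mu\|$.

Apply Lemma 3.2 for all patterns, all $y$ in a dense subset of $Y$, and all $y^*$ in a separating subset of $Y^*$, both subsets having size less than $\kappa$. Let $D$ be the intersection of the resulting clubs. Let $(Q,u)$ be $D$-generic.

*Suppose that $u\notin Q$.* Then some side $(a_i,b_i]$ contains no coordinate of $u$, so $a_i$ and $b_i$ are consecutive blocks. Keep the blocks before $a_i$ fixed, and choose $c_1<c_1'<c_2<c_2'<\cdots$ in $D$ above them. Replace the blocks after $b_i$ by fixed increasing elements of $D$ above this whole sequence. Then replace the two blocks $a_i,b_i$ by $c_r,c_r'$.

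This gives pairwise disjoint boxes $Q_r$ and a single point $u'$. By Lemma 3.2, $G$ has the same value at each $(Q_r,u')$ as at $(Q,u)$. The sequence $(1_{Q_r}\otimes y)$ is weakly null, so this value is $0$. Hence $T(1_Q\otimes y)(u)=0$ for all $y$.

*Suppose that $u\in Q$.* The first block is now $a_1$, so all blocks are $D$-separated. Thus $T(1_Q\otimes y)(u)$ depends only on $y$ and the pattern. Realise the pattern inside $D$, leaving room for $a_i',b_i'\in D$ with
$$a_i<a_i'<u_i<b_i'<b_i .$$
These points cut $Q$ into $3^n$ boxes. By the first case, only the middle box contributes to the value at $u$. The middle box has no coinciding endpoints, so its pattern does not depend on the original one.

Hence the value depends only on $y$. Call it $\sigma(T)y$. This proves (3.1), and $\|\sigma(T)\|\le\|T\|$. Uniqueness and linearity follow by intersecting clubs. Clearly $\sigma(I\otimes S)=S$.

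*Multiplicativity.* Let $D$ work for $T$, $U$ and $TU$. Fix $x\in\Sigma_n$ such that $D$ has infinitely many points below $x_1$ and between any two consecutive coordinates of $x$. For $d\in D$, let $d'$ denote the next element of $D$.

Let $H\subseteq\Sigma_n$ be finite with $x\in H$. We can choose a box $Q\ni x$ with endpoints in $D$ such that, for each endpoint $d$, the interval $[d,d')$ contains no coordinate of any point of $H$. Then $(Q,u)$ is $D$-generic for every $u\in H$. Therefore
$$g=U(1_Q\otimes y)-1_Q\otimes\sigma(U)y$$
vanishes on $H$, has norm at most $2\|U\|\|y\|$, and satisfies
$$(Tg)(x)=\sigma(TU)y-\sigma(T)\sigma(U)y .$$
For $y^*\in Y^*$, the functional $f\mapsto y^*((Tf)(x))$ belongs to $\ell_1(\Sigma_n,Y^*)$. Its mass outside $H$ can be made arbitrarily small. Hence $\sigma(TU)=\sigma(T)\sigma(U)$. ∎

**Proposition 3.4.** *For each $T\in\mathscr B(X)$ there are contractions $A,B\in\mathscr B(X)$ with $AB=I$ and $ATB=I\otimes\sigma(T)$.*

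*Proof.* Let $(d_\alpha)_{\alpha<\kappa}$ be the increasing enumeration of a club $D$ as in (3.1). Put $c_\alpha=d_{3\alpha+2}$. Define $\psi,\varphi:[0,\kappa]\to[0,\kappa]$ to fix $0$ and $\kappa$, and elsewhere by
$$\psi(\alpha)=d_{3\alpha},\qquad\varphi(x)=\min\{\alpha:x\le c_\alpha\}.$$
Both maps are nondecreasing, and $\varphi\psi$ is the identity. The map $\psi$ is continuous because $D$ is closed. The map $\varphi$ is continuous because $\varphi^{-1}[0,\alpha]=[0,c_\alpha]$ is clopen.

Applied coordinatewise, both maps send the complement of $\Sigma_n$ into itself. So $Af=f\circ\psi$ and $Bf=f\circ\varphi$ define contractions on $X$ with $AB=I$.

For a box $Q$ we have $B(1_Q\otimes y)=1_{Q'}\otimes y$, where $Q'=\prod_i(c_{a_i},c_{b_i}]$. For $x\in\Sigma_n$ the pair $(Q',\psi(x))$ is $D$-generic, and $\psi(x)\in Q'$ exactly when $x\in Q$. Now (3.1) gives $ATB(1_Q\otimes y)=1_Q\otimes\sigma(T)y$. ∎

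This compression by composition operators is a several-variable form of the one used in [KL].

**Proof of Theorem A.** By Lemma 3.1, $C([0,\kappa]^n,Y)\cong X_n(\kappa,Y^{n!})$. Apply the two propositions with $Y^{n!}$ in place of $Y$.

If the identity factors through $T$, applying $\sigma$ shows that it factors through $\sigma(T)$. Conversely, if $R\sigma(T)S=I$, then $(I\otimes R)ATB(I\otimes S)=I$.

Consequently $\sigma$ maps proper ideals onto proper ideals. If $\mathscr J$ is maximal, then $\sigma^{-1}(\sigma(\mathscr J))$ is proper, so it equals $\mathscr J$. Thus the maximal ideals are exactly the preimages of the maximal ideals of $M_{n!}(\mathscr B(Y))$. These are the ideals $M_{n!}(\mathscr N)$ with $\mathscr N$ maximal. ∎

## 4. Proof of Theorem B

For $\theta<\kappa$, the *$\theta$-tail* of $X_n(\kappa,Y)$ is the subspace of functions supported on the clopen set $\{x_1>\theta\}$. Restriction is a contractive projection onto it. Translation by $\theta$ shows that it is isometric to $X_n(\kappa,Y)$.

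**Proposition 4.1.** *Let $Y$ have the UPFP, let $\lambda>\operatorname{dens}Y$ be an uncountable cardinal, and let $n\ge1$. The following spaces have the UPFP:*

* *(a) $X_n(\lambda,Y)$, with the same constant as $Y$, if $\lambda$ is regular;*
* *(b) $c_0(\lambda)\otimes X_n(\lambda,Y)$, if $\lambda$ is regular;*
* *(c) $c_0(\lambda)\otimes Y$;*
* *(d) $C([0,\lambda]^n,Y)$, if $\lambda$ is singular.*

Part (c) is a standard free-selection argument; compare [AK].

*Proof.* Let $C$ be a UPFP constant for $Y$.

**(a)** Proposition 3.4 gives $ATB=I\otimes\sigma(T)$ and $A(I-T)B=I\otimes(I-\sigma(T))$. Apply the UPFP of $Y$ to $\sigma(T)$.

**(b)** Let $X=X_n(\lambda,Y)$, and let $T=(T_{\xi\zeta})_{\xi,\zeta<\lambda}$ act on $c_0(\lambda,X)$. Consider
$$y^*\big(T_{\xi\zeta}(1_Q\otimes y)(u)\big)$$
as a function of $\xi$, $\zeta$, the coordinates of $u$, and the distinct endpoints of $Q$. Treat each of these variables as a separate block. The blocks $\xi$ and $\zeta$ have type (N), and the others have type (C) or (V), as before.

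Apply Lemma 3.2 for every pattern of coinciding endpoints, every ordering of the blocks, and $y,y^*$ in the same small sets as before. We obtain a club $D$ such that
$$T_{\xi\zeta}(1_Q\otimes y)(u)=0\tag{4.1}$$
whenever all these variables take distinct values in $D$. By a diagonal intersection we may also assume that, for each $\xi$, the set $D\cap(\xi,\lambda)$ lies in a club on which (3.1) holds for $T_{\xi\xi}$.

Construct $A,B$ from $D$ as in Proposition 3.4, and put $\iota(\alpha)=d_{3\alpha+1}$. Let $X^\alpha$ be the $\alpha$-tail of $X$, and let $W=(\bigoplus_{\alpha<\lambda}X^\alpha)_{c_0}$. This space is isometric to $c_0(\lambda,X)$.

Define $\widetilde B:W\to c_0(\lambda,X)$ by placing $Bf_\alpha$ in coordinate $\iota(\alpha)$. Define $\widetilde A$ in the opposite direction by $(\widetilde Ag)_\alpha=1_{\{x_1>\alpha\}}Ag_{\iota(\alpha)}$. These are contractions with $\widetilde A\widetilde B=I$.

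By (4.1), the off-diagonal entries of $\widetilde AT\widetilde B$ vanish. In the $\alpha$th diagonal entry, all relevant endpoints and evaluation points lie in $D$ above $\iota(\alpha)$. So this entry is $I\otimes S_\alpha$, where $S_\alpha=\sigma(T_{\iota(\alpha)\iota(\alpha)})$.

The same alternative in the UPFP holds for $\lambda$ many of the $S_\alpha$. Restrict to these coordinates and take the direct sum of the factorisations.

**(c)** Let $\delta=\operatorname{dens}Y$, and let $T=(T_{\xi\zeta})$ act on $c_0(\lambda,Y)$. Each column has at most $\delta$ nonzero entries, as one sees by testing on a dense subset of $Y$. The same holds for each row, by testing against a separating subset of $Y^*$ of size at most $\delta$.

Join $\xi$ and $\zeta$ if $T_{\xi\zeta}\neq0$ or $T_{\zeta\xi}\ne0$. The components of this graph have size at most $\delta$, so there are $\lambda$ of them. Choosing one index from each gives a diagonal operator. Finish as in (b).

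**(d)** Put $W=C([0,\lambda]^n,Y)$ and $\nu=\operatorname{cf}\lambda$. Choose regular cardinals $(\kappa_i)_{i<\nu}$ strictly increasing to $\lambda$, with $\kappa_0>\max(\nu,\operatorname{dens}Y)$. Set
$$W_i=X_n(\kappa_i,Y),\qquad W(S)=\Big(\bigoplus_{i\in S}W_i\Big)_{c_0}\quad(S\subseteq\nu).$$

Apply (2.1) to the closure of $\{\kappa_i:i<\nu\}$ in $[0,\lambda]$. The gap $(\kappa_i,\kappa_{i+1})$ contains a clopen copy of $[0,\kappa_i]$. We obtain ordinals $\gamma_j<\lambda$ with
$$\Big(\bigoplus_{i<\nu}C[0,\kappa_i]\Big)_{c_0}\prec C[0,\lambda]\prec\Big(\bigoplus_{j<\nu}C[0,\gamma_j]\Big)_{c_0}.$$
Take $n$th tensor powers and tensor with $Y$.

On the left, keep only the diagonal summands and use the remark after Lemma 3.1. This gives $W(\nu)\prec W$.

On the right there are $\nu$ summands $C(L,Y)$, where $L$ is a product of $n$ compact intervals bounded below $\lambda$. Each such $L$ is homeomorphic to a box below $\kappa_i$ for all large $i$. If $S\subseteq\nu$ is cofinal, we can assign distinct suitable indices $i\in S$ to these summands. Hence
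$$W\prec W(S),\quad\text{with a constant independent of the cofinal set }S.\tag{4.2}$$

It remains to prove the UPFP for $W(\nu)$. Let $T=(T_{ij})$ act on it, and fix $j$. The spaces $W_i$ with $i<j$ have dense subsets and separating sets of functionals of total size less than $\kappa_j$. Every vector and every functional on $W_j$ has support bounded below $\kappa_j$. So there is $\theta_j<\kappa_j$ such that, for all $i<j$:

* $T_{ij}$ vanishes on the $\theta_j$-tail of $W_j$;
* the projection onto that tail annihilates the range of $T_{ji}$.

The compression of $T$ to the sum of these tails is therefore diagonal. By (a), each diagonal entry satisfies one of the two alternatives with constant $C$. The same alternative holds on a cofinal set $S$. So $I_{W(S)}$ factors through $T$ or $I-T$ with constant $C$. Now use (4.2) and $W(\nu)\prec W$. ∎

**Proof of Theorem B.** If $\alpha$ is uncountable and $\alpha<|\alpha|^\omega$, include it among the $\beta_i$ and replace $\alpha$ by $0$. This does not change $N$. So we may assume that $\alpha$ is finite or is covered by (F2).

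By (F1) and (2.2),
$$C[0,\beta_i]\cong c_0(\mu_i)\otimes C[0,|\beta_i|]$$
for a cardinal $1\le\mu_i\le|\beta_i|$. If $|\beta_i|$ is singular, we take $\mu_i=1$. If it is regular, then $\mu_i=k_i$ when $\beta_i$ has finite type $k_i$, and $\mu_i$ is infinite otherwise.

Let $\mu$ be the cardinal product of the $\mu_i$. Let $\lambda_1<\dots<\lambda_r$ be the distinct cardinals $|\beta_i|$, with multiplicities $n_1,\dots,n_r$. Put $V_j=X_{n_j}(\lambda_j)$ if $\lambda_j$ is regular, and $V_j=C([0,\lambda_j]^{n_j})$ otherwise. By Lemma 3.1,
$$C(K)\cong V^p,\qquad V=c_0(\mu)\otimes C[0,\alpha]\otimes V_1\otimes\dots\otimes V_r,\qquad p=\prod_{\lambda_j\text{ regular}}n_j!.$$

*Case 1.* Here $C(K)\cong\mathbb K^N\otimes V_1\otimes\dots\otimes V_r$, and all $\lambda_j$ are regular. Apply Propositions 3.3 and 3.4 successively for $\lambda_r,\dots,\lambda_1$. We get a homomorphism onto $M_N(\mathbb K)$ such that the identity factors through $T$ exactly when the image of $T$ is invertible. The image of a proper ideal is therefore proper, hence zero. So the kernel is the unique maximal ideal.

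*Case 2.* Now $\mu$ is infinite, or $\alpha$ is infinite, or some $\lambda_j$ is singular. The corresponding tensor factor of $V$ is isomorphic to its square. Hence $V\cong V^2$ and $C(K)\cong V$. Deleting finite-dimensional tensor factors does not change the isomorphism class.

Suppose that $\mu$ is infinite. If $\mu\le|\alpha|$, or $\mu$ equals a singular $\lambda_j$, then (F1) and (2.2) show that $c_0(\mu)$ is absorbed by the corresponding factor. If $\mu=\omega$ and $\alpha$ is finite, let $c_0\cong C[0,\omega]$ take the role of $C[0,\alpha]$. If $\mu$ equals a regular $\lambda_j$, treat $c_0(\mu)\otimes V_j$ as a single factor.

Start with $\mathbb K$ or $C[0,\alpha]$, which has the UPFP by (F2). Tensor with the remaining factors in increasing order of density. These densities are uncountable, distinct, and greater than $|\alpha|$. So Proposition 4.1 applies at every step. Thus $C(K)$ has the UPFP, and $\mathscr M=\mathscr M_{C(K)}$ is the unique maximal ideal.

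Finally, $C(K)\cong C(K)^2$. So the unique simple quotient $R$ satisfies $R\cong M_2(R)$, and is infinite-dimensional. ∎

## 5. Proof of Theorem C

From now on $\kappa=\omega_1$, and we write $X_m(Y)=X_m(\omega_1,Y)$. Let $\Gamma=(1,\omega_1^\omega]$, which is homeomorphic to $[0,\omega_1^\omega]$, and let $Z=C(\Gamma)$.

By Lemma 3.1 and the correspondence between ideals of a unital algebra and of its matrix algebras, it suffices to find $n+1$ maximal ideals of $\mathscr B(X_n(Z))$. We split $X_n(Z)$ into $n+1$ summands and distinguish them by iterated Semadeni derivatives.

### 5.1. The decomposition

A *node* is a sequence $t=(N,\xi_1,\dots,\xi_k)$ with $1\le N<\omega$, $0\le k\le N$ and $\xi_i<\omega_1$. It is a *leaf* if $k=N$. Its largest entry is denoted by $\max t$.

Define clopen intervals $I_t\subseteq\Gamma$ as follows. Let $I_{(N)}=(\omega_1^{N-1},\omega_1^N]$. If $I_t=(a,a+\omega_1^{l}]$ with $l\ge1$, put
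$$I_{t^\frown\xi}=\big(a+\omega_1^{l-1}\xi,\ a+\omega_1^{l-1}(\xi+1)\big]\qquad(\xi<\omega_1).$$
Let $z_t=\max I_t$. The following facts are immediate.

* Two such intervals are nested or disjoint, and each point lies in finitely many of them.
* If $t$ is not a leaf, then $z_t$ lies in no $I_{t^\frown\xi}$, and $z_{t^\frown\xi}$ increases to $z_t$.
* The points $z_t$ with $t$ a leaf are the isolated points of $\Gamma$, so they are dense.

For $\eta\le\omega_1$, consider the maximal intervals among the $I_t$ with $\max t\ge\eta$. Let $r_\eta:\Gamma\to\Gamma$ collapse each of them to its right endpoint and fix all other points. This is a continuous retraction of the kind used in (2.1). The operators $P_\eta f=f\circ r_\eta$ are contractive projections on $Z$, and
$$P_\eta P_\theta=P_{\min(\eta,\theta)},\qquad P_{\omega_1}=I .$$

The map $\eta\mapsto P_\eta$ is strongly continuous on $[0,\omega_1]$. Indeed, $P_\eta1_{(1,c]}$ depends only on which of the finitely many nodes $t$ with $c\in I_t$ satisfy $\eta\le\max t$. It is therefore locally constant in $\eta$, and the functions $1_{(1,c]}$ span a dense subspace of $Z$.

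We can thus define projections on $X_m(Z)$ by
$$R_0=0,\qquad(R_if)(x)=P_{x_i}f(x)\quad(1\le i\le m),\qquad R_{m+1}=I .$$
They satisfy $R_iR_j=R_{\min(i,j)}$. Put
$$E_{m,i}=\operatorname{ran}R_i,\qquad F_{m,i}=\ker R_i .$$

**Lemma 5.1.** *The space $Z$ does not embed into any finite direct sum of spaces $E_{m,m}$ with $m\ge1$.*

*Proof.* Give the sum the maximum norm, and let $U$ be an operator from $Z$ into it. Fix $N$. Starting with $t_0=(N)$ and $\theta_0=\omega$, we choose nodes $t_k$ and countable ordinals $\theta_k$ for $1\le k\le N$. The requirements below are imposed on all components simultaneously. We write $f_k\in E_{m,m}$ for a given component of $U1_{I_{t_k}}$.

The indicators of the intervals $I_{t_{k-1}^\frown\xi}$ have disjoint supports, so each functional vanishes on all but countably many of them. We can therefore choose $t_k=t_{k-1}^\frown\xi$ so that the following countably many conditions hold:
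$$f_k(x)(z_t)=0\qquad\text{if }x\in[0,\theta_{k-1}]^m\text{ and }\max t\le\theta_{k-1}.\tag{5.1}$$

If $t$ is not a leaf, every continuous function is constant near $z_t$. So we can choose $\theta_k>\theta_{k-1}$ such that $f_k(x)=0$ whenever $x_m\ge\theta_k$, and
$$f_k(x)(z_{t^\frown\zeta})=0\qquad\text{if }x\in[0,\theta_{k-1}]^m,\ \max t\le\theta_{k-1},\ \zeta\ge\theta_k.\tag{5.2}$$

Fix $x\in\Sigma_m$. The function $\sum_kf_k(x)$ is fixed by $P_{x_m}$. Its norm is therefore its supremum over the images under $r_{x_m}$ of the isolated points. Each such image is a point $z_u$, where either $u$ has length one, or $u=t^\frown\zeta$ with $\max t<x_m$.

At such a point, let $i$ be the first index with $f_i(x)(z_u)\ne0$, if there is one. Then $x_m<\theta_i$. Suppose that also $f_k(x)(z_u)\ne0$ with $k>i$. By (5.1) and (5.2), we must have $u=t^\frown\zeta$ with $\theta_{k-1}<\zeta<\theta_k$. This holds for at most one $k$.

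So at most two terms are nonzero at each such point, and
$$\Big\|U\sum_{k=1}^N1_{I_{t_k}}\Big\|\le2\|U\|.$$
But $\|\sum_{k=1}^N1_{I_{t_k}}\|=N$. Since $N$ was arbitrary, $U$ is not bounded below. ∎

### 5.2. Derivatives

For a Banach space $Y$, let $Y^s\subseteq Y^{**}$ be the space of weak\*-sequentially continuous functionals on $Y^*$, and put $\mathcal SY=Y^s/Y$. This construction is due to Semadeni [S]. See [C] and its references for the use of its iterates on products.

The operation $\mathcal S$ commutes with finite direct sums. It also preserves embeddings. To see this, let $Y\subseteq W$, $\Phi\in Y^{**}$ and $w\in W$. The Hahn–Banach theorem gives $\operatorname{dist}(w,Y)\le\|\Phi-w\|$, and so $\operatorname{dist}(\Phi,Y)\le2\operatorname{dist}(\Phi,W)$.

We have $Y\hookrightarrow\mathcal S(C([0,\omega_1],Y))$ via $y\mapsto1_{\{\omega_1\}}\otimes y$. Indeed, on any countable set of functionals this element of the bidual agrees with $1_{(\theta,\omega_1]}\otimes y$ for large $\theta$. Its distance from the continuous functions is at least $\|y\|/2$. Iterating and using Lemma 3.1, we get
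$$Z\hookrightarrow\big(\mathcal S^rX_n(Z)\big)^{n!}\qquad(0\le r\le n).\tag{5.3}$$

Call a Banach space *cubical* if it embeds into $C([0,\omega_1]^k)$ for some $k\ge1$. Finite sums of cubical spaces are cubical. The map $g\mapsto g\otimes1_\Gamma$ embeds $X_k(\mathbb K)$ into $E_{k,k}$. So, by Lemma 3.1, every cubical space embeds into a sum of the kind in Lemma 5.1.

**Lemma 5.2.** *If $W$ is cubical, then so is $\mathcal SW$. For each $m\ge1$ there is a cubical space $H_m$ such that, for $1\le i\le m$,*
$$\mathcal SE_{m,i}\hookrightarrow E_{m-1,i}\oplus H_m,\qquad\mathcal SF_{m,i}\hookrightarrow F_{m-1,i}\oplus H_m .$$

*Proof.* **Step 1: sequentially continuous functions on $\Gamma$.** Let $\Omega$ be the set of points of $\Gamma$ of cofinality $\omega_1$, and let $v$ be a sequentially continuous scalar function on $\Gamma$. The first argument in Lemma 3.2 shows that $v$ is eventually constant to the left of each $q\in\Omega$. Put $h(q)=v(q)-v(q^-)$ for $q\in\Omega$, and $h=0$ elsewhere.

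Then $h\in c_0(\Omega)$. Otherwise there are $\varepsilon>0$ and points $p_1<q_1<p_2<q_2<\cdots$ with $|v(p_k)-v(q_k)|>\varepsilon$. This contradicts sequential continuity at their supremum.

The function $v-h$ is continuous, both at points of $\Omega$ and at the remaining points, where $\Gamma$ is first countable. So every such $v$ belongs to the topological direct sum $Z\oplus c_0(\Omega)\subseteq\ell_\infty(\Gamma)$. Note that if $v$ is constant on some $I_t$, then $h=0$ on $I_t$.

**Step 2: the derivative of $X_m(Z)$.** We have $X_m(Z)^{**}=\ell_\infty(\Sigma_m\times\Gamma)$. Let $\Phi\in X_m(Z)^s$, and extend it by zero to $[0,\omega_1]^m\times\Gamma$. Testing on point evaluations shows that this function is sequentially continuous.

Since $\Gamma$ is sequentially compact, the map $x\mapsto\Phi(x,\cdot)\in Z\oplus c_0(\Omega)$ is sequentially continuous in norm. The space $[0,\omega_1)^m$ is first countable and sequentially compact, so the restriction of this map to it is continuous and has compact range. By Glicksberg's theorem [G], the Stone–Čech compactification of $[0,\omega_1)^m$ is $[0,\omega_1]^m$. Hence there are unique
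$$f\in C([0,\omega_1]^m,Z),\qquad h\in H_m:=C([0,\omega_1]^m,c_0(\Omega))$$
with $\Phi=f+h$ on $[0,\omega_1)^m$. The space $H_m$ is cubical, because $c_0(\Omega)\hookrightarrow C[0,\omega_1]$.

By continuity, $f(x)=0$ unless $0<x_1<\dots<x_m\le\omega_1$. To see this, approximate $x$ by replacing all its coordinates equal to $\omega_1$ with one large countable ordinal. It follows that $g=f(\cdot,\omega_1)$ belongs to $X_{m-1}(Z)$, and that $\|f(x)\|\le\|g\|$ for $x\notin\Sigma_m$.

The linear map $\Phi\mapsto(g,h)$ is bounded and vanishes on $X_m(Z)$. Moreover, the function
$$x\mapsto\big(1-\|g\|/\|f(x)\|\big)_+\,f(x),$$
taken to be $0$ where $f(x)=0$, belongs to $X_m(Z)$ and is within $\|g\|$ of $f$. Hence
$$\operatorname{dist}(\Phi,X_m(Z))\le\|g\|+\|h\|.$$
So $\Phi\mapsto(g,h)$ induces an embedding $\mathcal SX_m(Z)\hookrightarrow X_{m-1}(Z)\oplus H_m$.

The same argument with a single point in place of $\Gamma$ gives $\mathcal SX_m(\mathbb K)\hookrightarrow X_{m-1}(\mathbb K)$. Together with Lemma 3.1, this proves the first assertion.

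**Step 3: the two subspaces.** If $\Phi\in E_{m,i}^s$, then $\Phi(x,z)=\Phi(x,r_{x_i}z)$. By the last sentence of Step 1, $f(x)=P_{x_i}f(x)$ on $[0,\omega_1)^m$. By continuity this holds on the whole cube. Thus $g\in E_{m-1,i}$.

If $\Phi\in F_{m,i}^s$, then $\Phi(x,r_{x_i}z)=0$. Hence $\|P_{x_i}f(x)\|\le\|h\|$ on $[0,\omega_1)^m$, and again on the whole cube. Thus $\|R_ig\|\le\|h\|$. This includes the case $i=m$, since $P_{\omega_1}=I$ and $R_m=I$ on $X_{m-1}(Z)$. Therefore $\Phi\mapsto((I-R_i)g,h)$ induces an embedding of $\mathcal SF_{m,i}$ into $F_{m-1,i}\oplus H_m$. ∎

### 5.3. Conclusion

Let $X=X_n(Z)$, and put $\Pi_j=R_{j+1}-R_j$ for $0\le j\le n$. These are projections with $\Pi_j\Pi_k=0$ for $j\ne k$. The range of $I-\Pi_j$ is
$$W_j=E_{n,j}\oplus F_{n,j+1}.$$

Apply Lemma 5.2 to each nonzero summand $n-j$ times. Since $F_{j,j+1}=0$, we obtain
$$\mathcal S^{n-j}W_j\hookrightarrow E_{j,j}\oplus H$$
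for some cubical space $H$, where $E_{0,0}=0$. By Lemma 5.1, $Z$ embeds into no finite power of $\mathcal S^{n-j}W_j$.

Suppose that $I-\Pi_j$ generated $\mathscr B(X)$ as an ideal. Then $I=\sum_{l=1}^kA_l(I-\Pi_j)B_l$ for some operators $A_l,B_l$, and so $X\hookrightarrow W_j^k$. By (5.3), $Z$ would then embed into a finite power of $\mathcal S^{n-j}W_j$, a contradiction.

Hence $I-\Pi_j$ lies in some maximal ideal $\mathscr M_j$, and $\Pi_j\notin\mathscr M_j$. For $k\ne j$ we have $\Pi_j=\Pi_j(I-\Pi_k)\in\mathscr M_k$. So $\mathscr M_0,\dots,\mathscr M_n$ are distinct. This proves Theorem C. ∎
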